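# A short proof of the central limit theorem for overlapping random matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kargin proved that traces of Chebyshev polynomials of overlapping Wigner or sample covariance matrices are asymptotically jointly Gaussian, with a covariance that is diagonal in the degree. We give a short, self-contained proof. For arbitrary entries, a Chebyshev trace is exactly a sum of weights of closed walks, and these weights have mean zero at every vertex visited only once. Gaussianity and the covariance then follow from one pairing argument, for both ensembles and all degrees. The only enumeration needed is that of the rotations and reflections of a cycle.

## 1. Introduction

### 1.1 The theorems

Let $X=(X_{uv})_{u,v\in V}$ be a real symmetric array on a countable set $V$. Its entries are independent up to symmetry and have mean zero. We assume $\sup_{u,v}\mathbb E|X_{uv}|^r<\infty$ for every $r$, and

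$$
\mathbb E X_{uu}^2=d_2,\qquad \mathbb E X_{uv}^2=1,\qquad \mathbb E X_{uv}^4=m_4\qquad(u\ne v).
$$

Write $\xi^\circ=\xi-\mathbb E\xi$, and define the Chebyshev polynomials by $T_k(\cos\theta)=\cos k\theta$. For finite nonempty sets $S,S'$ put

$$
M_S=\frac{X_{S\times S}}{2\sqrt{|S|}},\qquad \gamma(S,S')=\frac{|S\cap S'|}{\sqrt{|S|\,|S'|}}.
$$

In the theorems, the index sets depend on a parameter $N\to\infty$, while $\ell$ and the degrees $k_1,\dots,k_\ell\ge1$ are fixed.

**Theorem 1 (Wigner matrices).** *Suppose that $|S_i|\to\infty$ and $\gamma(S_i,S_j)\to\gamma_{ij}$ for $1\le i,j\le\ell$. Then the variables $(\operatorname{Tr}T_{k_i}(M_{S_i}))^\circ$ converge jointly, in distribution and in moments, to a centered Gaussian vector with covariance $\delta_{k_i,k_j}\,v_{k_i}\gamma_{ij}^{k_i}$, where*

$$
v_1=\frac{d_2}{4},\qquad v_2=\frac{m_4-1}{2},\qquad v_k=\frac k2\quad(k\ge3).
$$

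Next let $Y$ be an infinite array, with no symmetry, whose entries are independent and satisfy the assumptions on the off-diagonal entries of $X$. For a set $R$ of $p$ rows and a set $C$ of $q$ columns, put

$$
M_{R,C}=\frac{AA^{\mathsf T}-(p+q)\,\mathrm{Id}}{2\sqrt{pq}},\qquad A=Y_{R\times C}.
$$

**Theorem 2 (sample covariance matrices).** *Suppose that $|R_i|,|C_i|\to\infty$ and $\gamma(R_i,R_j)\gamma(C_i,C_j)\to\gamma_{ij}$. Then the variables $(\operatorname{Tr}T_{k_i}(M_{R_i,C_i}))^\circ$ converge jointly, in distribution and in moments, to a centered Gaussian vector with covariance $\delta_{k_i,k_j}\,v'_{k_i}\gamma_{ij}^{k_i}$, where*

$$
v'_1=\frac{m_4-1}{4},\qquad v'_k=\frac k2\quad(k\ge2).
$$

Finally, let $\mathcal F$ be the space of Borel functions $f:\mathbb R\to\mathbb R$ that are bounded in absolute value by a polynomial and are $C^1$ on a neighborhood of $[-1,1]$. Put $\hat f(k)=\frac2\pi\int_0^\pi f(\cos\theta)\cos k\theta\,d\theta$.

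**Theorem 3 ($C^1$ test functions).** *In the setting of Theorem 1, assume also that the off-diagonal entries are identically distributed, and that for some constant $\kappa$ every entry satisfies the Poincaré inequality*

$$
\operatorname{Var}h(X_{uv})\le\kappa\,\mathbb E\,h'(X_{uv})^2\qquad(h\in C^1).
$$

*Then for $f_1,\dots,f_\ell\in\mathcal F$, the variables $(\operatorname{Tr}f_i(M_{S_i}))^\circ$ converge jointly in distribution to a centered Gaussian vector with covariance*

$$
\sum_{k\ge1}v_k\,\gamma_{ij}^k\,\hat f_i(k)\hat f_j(k).
$$

Taking $\ell=2$, identically distributed entries, and dimensions and overlaps all of the same order gives Theorems 1.1, 1.2 and 1.3 of Kargin [K]. His parameter $\Delta/\sqrt{ab}$ is our $\gamma_{12}$.

### 1.2 Previous proofs

For a single matrix, Gaussian fluctuations of traces go back to Jonsson [Jon], and the diagonalization by Chebyshev polynomials to Johansson [Joh]. Combinatorial proofs of the diagonalization were given by Anderson and Zeitouni [AZ], using generating functions, and by Kusalik, Mingo and Speicher [KMS] and Schenker and Schulz-Baldes [SS], using non-crossing diagrams.

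For overlapping matrices, the proofs I know are the following.

- **Borodin [B]** treats Wigner matrices with the Gaussian fourth moment. He computes the covariance of traces of powers by counting trees and unicyclic graphs, and converts the count to contour integrals.
- **Kargin [K]** first treats entries of modulus one, using the non-backtracking walks of Feldheim and Sodin [FS]. He passes to general entries through Borodin's count in the Wigner case, and through Narayana and Jacobi polynomials in the sample covariance case.
- **Dumitriu and Paquette [DP]** treat sample covariance matrices with $4+\varepsilon$ moments, using tree enumeration and Narayana generating functions.
- **Li, Reed and Soshnikov [LRS]** treat Wigner matrices with six moments and Sobolev test functions. They use integral equations for characteristic functions and a separate diagonalization lemma.

It is known that Chebyshev traces behave like sums over cycles. For entries of modulus one, exact non-backtracking identities give a clean proof; see [K] and Sodin [So]. Banerjee and Ma [BM] prove such an approximation for random graphs. François and García-Zelada [FG] interpret Chebyshev traces as a normal ordering, working through rooted plane unicyclic graphs. Koehler and Leung [KL] recently obtained the Chebyshev modes of a single matrix with four moments, from a cycle expansion of the characteristic polynomial resummed over matchings.

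### 1.3 What is new

The contribution is the proof. The non-backtracking identities rely on $X_{uv}^2=1$. We replace them by an identity valid for every symmetric matrix (Lemma 4), whose terms are centered at each vertex visited once (Lemma 5). As far as I know, this argument has not appeared before.

Trees then cancel walk by walk and are never counted. There is no special ensemble to treat first, no covariance of monomials to compute, and no change of basis afterwards. The only outside results used for Theorems 1 and 2 are the method of moments and Wick's formula for Gaussian moments.

We keep Kargin's assumption that all moments are finite. At no extra cost, Theorems 1 and 2 allow any number of matrices, entries that are not identically distributed, and dimensions growing at unrelated rates.

Two ingredients are classical. The Chebyshev polynomial is, up to scaling, the matching polynomial of a cycle [G]. Pairing vertices is the usual way to compute moments of centered subgraph counts; see Janson [Ja]. The deduction of Theorem 3 in Section 4 follows the standard approximation scheme of [AZ, K].

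## 2. Proof of Theorem 1

A *walk* of length $k$ is a cyclic sequence $w=(w_t)_{t\in\mathbb Z/k}$ in $V$. Its *edges* are the sets $\{w_t,w_{t+1}\}$, with loops allowed. It is *simple* if the $w_t$ are distinct.

Call $I\subseteq\mathbb Z/k$ *sparse* if there is no $t$ with both $t$ and $t+1$ in $I$. Define the *weight*

$$
W(w)=\sum_{I\text{ sparse}}\ \prod_{t\in I}\bigl(-\delta_{w_{t-1},w_{t+1}}\bigr)\prod_{t:\ t,\,t+1\notin I}X_{w_tw_{t+1}}. \tag{1}
$$

In words, start from the product of the entries along $w$, and in all possible ways replace non-overlapping backtracks $X_{vu}X_{uv}$ by $-1$. The weight depends only on the entries on the edges of $w$. In particular,

$$
W(u)=X_{uu},\qquad W(u,v)=X_{uv}^2-2,\qquad W(w)=\prod_tX_{w_tw_{t+1}}\ \text{ if $w$ is simple and }k\ge3. \tag{2}
$$

### 2.1 An exact identity

**Lemma 4.** *If $|S|=n$, then $\;2\operatorname{Tr}T_k(M_S)=n^{-k/2}\sum_{w\in S^k}W(w)$.*

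*Proof.* Fix $I$ and sum its term in (1) over $w\in S^k$. For $t\in I$, the index $w_t$ does not occur in the term, so it contributes a factor $n$, while the delta identifies $w_{t-1}$ with $w_{t+1}$. What remains is a closed chain of $k-2|I|$ entries, which sums to $\operatorname{Tr}(X_{S\times S})^{k-2|I|}$. (If $k=2|I|$, one free index remains and gives $n=\operatorname{Tr}\mathrm{Id}$.) Hence $\sum_wW(w)=\operatorname{Tr}P(X_{S\times S})$, where

$$
P(x)=\sum_{I\text{ sparse}}(-n)^{|I|}x^{k-2|I|}=\operatorname{Tr}Q_n^k,\qquad Q_n=\begin{pmatrix}x&1\\-n&0\end{pmatrix}.
$$

For the second equality, expand $\operatorname{Tr}Q_n^k=\sum_s\prod_t(Q_n)_{s_ts_{t+1}}$ and put $I=\{t:s_t=2\}$.

A $2\times2$ matrix $Q$ with determinant $D>0$ has eigenvalues $\sqrt D\,e^{\pm\mathrm i\theta}$ for some $\theta\in\mathbb C$. Therefore

$$
\operatorname{Tr}Q^k=2D^{k/2}\,T_k\!\left(\frac{\operatorname{Tr}Q}{2\sqrt D}\right). \tag{3}
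$$

This gives $P(x)=2n^{k/2}T_k\bigl(x/(2\sqrt n)\bigr)$. ∎

### 2.2 A vertex visited once

Write $\mathbb E_e$ for integration over the single entry $X_e$, with all other entries fixed.

**Lemma 5.** *If $w$ visits $u$ exactly once and $e$ is an edge of $w$ containing $u$, then $\mathbb E_e\,W(w)^\circ=0$.*

*Proof.* For $k=1$ and $k=2$, (2) gives $W(w)^\circ=X_e$ and $W(w)^\circ=X_e^2-1$ respectively.

Let $k\ge3$ and $u=w_t$. Since $w_{t\pm2}\ne w_t$, the terms of (1) with $t-1\in I$ or $t+1\in I$ vanish. The other sparse sets come in pairs $J$ and $J\cup\{t\}$. Adding the two terms of each pair gives

$$
W(w)=\bigl(X_{w_{t-1}u}X_{uw_{t+1}}-\delta_{w_{t-1},w_{t+1}}\bigr)\,U,
$$

where $U$ involves no entry with an index equal to $u$. The bracket is either $X_eX_{e'}$ with $e'\ne e$, or $X_e^2-1$ with $e$ not a loop. In both cases $\mathbb E_eW(w)=0$. It follows that $\mathbb EW(w)=0$, so $W(w)^\circ=W(w)$. ∎

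### 2.3 The pairing argument

Call two walks *twins* if both are simple and they have the same set of edges. Twins have the same length $k$. By (2) they also have the same weight, whose variance we denote by $\sigma_k$. The twins of a simple walk, itself included, are its $\nu_k$ distinct rotations and reflections. We have

$$
(\sigma_1,\nu_1)=(d_2,1),\qquad(\sigma_2,\nu_2)=(m_4-1,2),\qquad(\sigma_k,\nu_k)=(1,2k)\quad(k\ge3).
$$

Thus $\sigma_k\nu_k=4v_k$ for every $k$.

In the next statement each position of a walk has its own range, so that it also covers Theorem 2.

**Proposition 6.** *For $1\le i\le\ell$, let $\Omega_i=\prod_{t\in\mathbb Z/k_i}S_{i,t}$, where the $S_{i,t}\subset V$ are finite sets with at least $n$ elements each. Put*

$$
Z_i=\frac1{\sqrt{|\Omega_i|}}\sum_{w\in\Omega_i}W(w)^\circ,\qquad c_{ij}=\sigma_{k_i}\frac{\#\{\text{pairs of twins in }\Omega_i\times\Omega_j\}}{\sqrt{|\Omega_i|\,|\Omega_j|}}.
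$$

*Then*

$$
\mathbb E[Z_1\cdots Z_\ell]=\sum_\pi\prod_{\{i,j\}\in\pi}c_{ij}+O(n^{-1/2}), \tag{4}
$$

*where $\pi$ runs over the partitions of $\{1,\dots,\ell\}$ into pairs. The implied constant depends only on $k_1,\dots,k_\ell$ and the moment bounds.*

*Proof.* With $\Omega=\Omega_1\times\dots\times\Omega_\ell$, the left side equals

$$
|\Omega|^{-1/2}\sum_{(w^1,\dots,w^\ell)\in\Omega}\mathbb E\prod_iW(w^i)^\circ .
$$

Each expectation is $O(1)$ by Hölder's inequality.

*Step 1: negligible tuples.* Call a tuple *crowded* if each of its vertices is visited at least twice in total, and some vertex at least three times. To count these, fix the partition of the positions $(i,t)$ according to the vertex they carry. There are $O(1)$ such partitions. For a block of $b\ge2$ positions with ranges of sizes $s_1,\dots,s_b$, the number of choices of its vertex is at most

$$
\sqrt{s_1s_2}\le n^{1-b/2}\sqrt{s_1\cdots s_b}.
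$$

Multiplying over the blocks, one of which has $b\ge3$, shows that there are $O(n^{-1/2}|\Omega|^{1/2})$ crowded tuples. They contribute $O(n^{-1/2})$.

*Step 2: the other tuples.* Take a tuple that is not crowded and has nonzero expectation. It has two properties.

**(a)** Each walk shares a vertex with another walk. Otherwise its centered weight is independent of the other factors.

**(b)** If a walk visits $u$ exactly once, then each of its edges at $u$ is an edge of another walk. Otherwise, integrating that entry first gives zero by Lemma 5.

By (b), no vertex is visited just once in total. Since the tuple is not crowded, each of its vertices is visited exactly twice.

Fix $i$, and use (a) to choose $j\ne i$ such that $w^i$ and $w^j$ have a common vertex. Any common vertex $u$ is visited once by $w^i$, once by $w^j$, and by no other walk. By (b), the two walks have the same edges at $u$. Hence the neighbors of $u$ on either walk are again common vertices. Going around both walks, we find that all their vertices and edges are common. So $w^i$ and $w^j$ are twins, and they meet no other walk.

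*Step 3: summation.* The tuples of Step 2 therefore split, along a unique pairing $\pi$, into mutually vertex-disjoint pairs of twins. By independence, every tuple of this form has expectation $\prod_{\{i,j\}\in\pi}\sigma_{k_i}$. When counting these tuples we may drop the disjointness condition, because the tuples this adds are crowded. The count then factorizes over the pairs of $\pi$, which gives (4). ∎

### 2.4 Conclusion

Take $\Omega_i=S_i^{k_i}$. By Lemma 4, $Z_i=2(\operatorname{Tr}T_{k_i}(M_{S_i}))^\circ$.

If $k_i\ne k_j$, there are no twins and $c_{ij}=0$. If $k_i=k_j=k$, a pair of twins consists of a simple walk in $S_i\cap S_j$ and one of its $\nu_k$ twins. Hence

$$
c_{ij}=\sigma_k\nu_k\prod_{r=0}^{k-1}\frac{|S_i\cap S_j|-r}{\sqrt{|S_i|\,|S_j|}}\longrightarrow4v_k\gamma_{ij}^k.
$$

Proposition 6 allows repetitions among the $Z_i$, so it applies to every mixed moment. In the limit, (4) is Wick's formula for a centered Gaussian vector with covariance $\lim c_{ij}$. The method of moments proves Theorem 1. ∎

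## 3. Proof of Theorem 2

Let $V$ be the disjoint union of the row labels and the column labels. Regard $Y$ as the row-by-column block of a symmetric array $X$ as in Section 1. The entries in the two diagonal blocks will not be used.

Consider the set $(R\times C)^k$ of alternating walks of length $2k$, and sum the term of (1) indexed by $I$ over this set, as in Lemma 4. Each $t\in I$ now gives a factor $-p$ or $-q$, according as $w_t$ is a row or a column. The remaining alternating chain sums to $\operatorname{Tr}(AA^{\mathsf T})^{k-|I|}$ if $|I|<k$, and is nonrandom if $|I|=k$. Thus, up to an additive constant, $\sum_wW(w)$ equals $\operatorname{Tr}P(AA^{\mathsf T})$, where

$$
P(x^2)=\operatorname{Tr}(Q_pQ_q)^k .
$$

The matrix $Q_pQ_q$ has trace $x^2-p-q$ and determinant $pq$. By (3),

$$
2\bigl(\operatorname{Tr}T_k(M_{R,C})\bigr)^\circ=(pq)^{-k/2}\sum_{w\in(R\times C)^k}W(w)^\circ .
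$$

Apply Proposition 6 to $\Omega_i=(R_i\times C_i)^{k_i}$, with walk lengths $2k_i$. Again $c_{ij}=0$ if $k_i\ne k_j$. Exactly half of the twins of a simple alternating walk start at a row. So for $k_i=k_j=k$,

$$
c_{ij}=\frac{\sigma_{2k}\nu_{2k}}2\prod_{r=0}^{k-1}\frac{(|R_i\cap R_j|-r)(|C_i\cap C_j|-r)}{\sqrt{|R_i|\,|R_j|\,|C_i|\,|C_j|}}\longrightarrow2v_{2k}\gamma_{ij}^k=4v'_k\gamma_{ij}^k .
$$

The method of moments finishes the proof. ∎

## 4. Proof of Theorem 3

Write $M=M_S$ with $n=|S|\to\infty$, and let $\mu(dx)=\frac2\pi\sqrt{1-x^2}\,dx$ on $[-1,1]$. In this section only, we use three standard facts.

1. **Wigner's theorem** [AGZ, §2.1]. For every $r$, $\;n^{-1}\mathbb E\operatorname{Tr}M^r\to\int x^r\,d\mu$. Consequently $n^{-1}\mathbb E\operatorname{Tr}g(M)\to\int g\,d\mu$ for every continuous $g$ of polynomial growth.
2. **Convergence of the norm** [BY]. $\|M\|\to1$ in probability.
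3. **Tensorization** [AGZ, §4.4]. If independent variables each satisfy the Poincaré inequality with constant $\kappa$, then $\operatorname{Var}F\le\kappa\,\mathbb E|\nabla F|^2$ for square-integrable $C^1$ functions $F$ of them.

Facts 1 and 2 are usually stated for an identically distributed diagonal. They hold here by comparison with the zero diagonal, since our moment bounds make the norm of the diagonal part of $M$ tend to $0$ in every $L^r$.

Define a seminorm on $\mathcal F$ by $\|f\|_*^2=\int(f')^2\,d\mu$.

**Lemma 7.** *For $f\in\mathcal F$, $\;\limsup\operatorname{Var}\operatorname{Tr}f(M)\le\kappa\|f\|_*^2$.*

*Proof.* First suppose that $f\in C^1(\mathbb R)$ and $f'$ has polynomial growth. The derivative of $\operatorname{Tr}f(M)$ with respect to the variable $X_{uv}=X_{vu}$ is $(2-\delta_{u,v})f'(M)_{uv}/(2\sqrt n)$. Facts 3 and 1 give

$$
\operatorname{Var}\operatorname{Tr}f(M)\le\frac\kappa n\,\mathbb E\operatorname{Tr}\bigl(f'(M)^2\bigr)\longrightarrow\kappa\|f\|_*^2 .
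$$

A general $f\in\mathcal F$ is the sum of a compactly supported $C^1$ function and a function $g\in\mathcal F$ that vanishes on $[-1-2\eta,1+2\eta]$ for some $\eta>0$. It suffices to show that $\operatorname{Tr}g(M)\to0$ in $L^2$.

For suitable $K$ and $r\ge2$, we have $|g(x)|\le h(x):=K(|x|-1-\eta)_+^r$. Put $\xi=\operatorname{Tr}h(M)$. The first case gives $\operatorname{Var}\xi\to0$, and Fact 2 gives $\mathbb P(\xi=0)\to1$. By Cauchy–Schwarz, $(\mathbb E\xi)^2\le\mathbb P(\xi\ne0)\,\mathbb E\xi^2$, which rearranges to

$$
\mathbb P(\xi=0)\,\mathbb E\xi^2\le\operatorname{Var}\xi .
$$

Hence $\mathbb E\xi^2\to0$. Since $|\operatorname{Tr}g(M)|\le\xi$, the lemma follows. ∎

Now fix $a\in\mathbb R^\ell$. For $\mathbf f=(f_1,\dots,f_\ell)$, put

$$
L(\mathbf f)=\sum_ja_j\bigl(\operatorname{Tr}f_j(M_{S_j})\bigr)^\circ,\qquad\Sigma(\mathbf f)=\sum_{i,j}a_ia_j\sum_{k\ge1}v_k\gamma_{ij}^k\hat f_i(k)\hat f_j(k).
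$$

Parseval's identity for the derivative of $f(\cos\theta)$ gives $\|f\|_*^2=\sum_{k\ge1}k^2\hat f(k)^2$. Since $v_k=O(k)$ and $0\le\gamma_{ij}\le1$, the series defining $\Sigma$ converge absolutely, and $\Sigma$ is continuous for $\|\cdot\|_*$.

For a tuple $\mathbf g$ of polynomials, Theorem 1 gives $\mathbb Ee^{\mathrm iL(\mathbf g)}\to e^{-\Sigma(\mathbf g)/2}$. Using $|e^{\mathrm ix}-e^{\mathrm iy}|\le|x-y|$ and Lemma 7, we obtain

$$
\limsup\bigl|\mathbb Ee^{\mathrm iL(\mathbf f)}-e^{-\Sigma(\mathbf f)/2}\bigr|\le\sqrt\kappa\sum_j|a_j|\,\|f_j-g_j\|_*+\bigl|e^{-\Sigma(\mathbf g)/2}-e^{-\Sigma(\mathbf f)/2}\bigr|.
$$

By Weierstrass's theorem, we can choose $g_j'$ uniformly close to $f_j'$ on $[-1,1]$, which makes the right side arbitrarily small. Lévy's continuity theorem proves Theorem 3. ∎
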